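\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\inte}{\int_{\mathbb{R}^2}}

\begin{document}

\title{A short proof of concentration and symmetry breaking for attractive Bose--Einstein condensates in a ring-shaped trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $L^2$-normalized minimizers of the two-dimensional attractive Gross--Pitaevskii functional with the potential $(|x|-A)^2$. Guo, Zeng and Zhou proved that these minimizers concentrate at a point of the circle $|x|=A$ as the interaction strength tends to its critical value, and they found the exact rate and profile. We give a short proof of their theorem. The minimizers are rescaled only once, so that their maximum value is fixed, and compactness then follows from the interior estimate for Poisson's equation. The optimal energy bounds follow from one trial function and one integration by parts. We also prove directly that the non-negative minimizer is unique for weak interactions.
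\end{abstract}

\section{Introduction}

Bose--Einstein condensates of dilute atomic gases are commonly described by Gross--Pitaevskii (GP) theory. When the atoms attract each other, the theory predicts that the condensate collapses above a critical particle number \cite{D}. In two dimensions the GP functional is
\begin{equation}\label{f}
E_a(u):=\inte\big(|\nabla u|^2+V(x)u^2\big)dx-\frac a2\inte u^4dx,\qquad u\in\h,
\end{equation}
where $a\ge0$ measures the attraction, $V\ge0$ is the trap, and $\h$ consists of the real-valued $u\in H^1(\R^2)$ with $\inte Vu^2dx<\infty$. Ground states are the minimizers of
\begin{equation}\label{min}
e(a):=\inf\Big\{E_a(u):\ u\in\h,\ \inte u^2dx=1\Big\}.
\end{equation}
The critical strength is $a^*:=\inte Q^2dx$, where $Q$ is the positive radial solution of
\begin{equation}\label{Q}
-\Delta Q+Q=Q^3\ \text{ in }\R^2,\qquad Q\in H^1(\R^2).
\end{equation}

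Guo and Seiringer \cite{GS} described the collapse as $a\nearrow a^*$ for traps with finitely many minimum points. Guo, Zeng and Zhou \cite{GZZ} then treated the ring-shaped trap
\begin{equation}\label{V}
V(x)=(|x|-A)^2,\qquad A>0,
\end{equation}
whose minimum points fill a circle. Our purpose is to give simpler proofs of the results of \cite{GZZ}. The statements below are theirs, up to the explicit constants and minor changes of formulation. The first concerns general traps.

\begin{thm}\label{thmU}
Let $0\le V\in L^\infty_{\rm loc}(\R^2)$, $\inf V=0$, and $V(x)\to\infty$ as $|x|\to\infty$. Let $\sigma_1<\sigma_2$ be the two lowest eigenvalues of $-\Delta+V$.
\begin{description}
\item[(i)] Problem \eqref{min} has a non-negative minimizer for every $a\in[0,a^*)$.
\item[(ii)] The non-negative minimizer is unique if $0\le a<\dfrac{\sigma_2-\sigma_1}{\sigma_1+8\sigma_2}\,a^*$.
\end{description}
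\end{thm}

Part (i) is contained in \cite[Theorem 1]{GS}, and we need it only for Corollary \ref{cor}. Part (ii) was obtained for small $a$ in \cite{GZZ} from the implicit function theorem. The Appendix gives a direct proof.

To state the results on the ring, define $\lam_0>0$ by
\begin{equation}\label{lam}
\lam_0^4:=\frac12\inte|x|^2Q^2dx=\frac1{A^2}\inte|y_0\cdot x|^2Q^2dx .
\end{equation}
Since $Q$ is radial, the second equality holds for every $y_0$ with $|y_0|=A$.

\begin{thm}\label{thmE}
Let $V$ be the potential \eqref{V}. For every $a\in[0,a^*)$,
\[
\frac1{\sqrt{a^*}}\min\Big\{\frac12,\frac{A^2}{36}\Big\}(a^*-a)^{\frac12}\le e(a)\le\frac{3\lam_0^2}{a^*}(a^*-a)^{\frac12}.
\]
\end{thm}

The main theorem describes the minimizers themselves. It contains \cite[Theorem 1.3]{GZZ}.

\begin{thm}\label{thmM}
Let $V$ be the potential \eqref{V}, let $a_k\nearrow a^*$, and let $u_k$ be a non-negative minimizer of $e(a_k)$. Put $\eps_k:=(a^*-a_k)^{1/4}$. For all large $k$, the function $u_k$ has exactly one local maximum point $x_k$, which is its global maximum point. As $k\to\infty$,
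\begin{equation}\label{loc}
\frac{|x_k|-A}{\eps_k}\to0,\qquad \frac{e(a_k)}{\eps_k^2}\to\frac{2\lam_0^2}{a^*},
\end{equation}
and
\begin{equation}\label{prof}
\eps_ku_k(x_k+\eps_kx)\to\frac{\lam_0Q(\lam_0x)}{\|Q\|_2}\quad\text{strongly in }H^1(\R^2).
\end{equation}
In particular, a subsequence of $\{x_k\}$ converges to a point $y_0$ with $|y_0|=A$.
\end{thm}

The proof in \cite{GZZ} passes to a blow-up limit three times. The first limit uses the length $\|\nabla u_k\|_2^{-1}$ and centers supplied by Lions' lemma. Together with an analysis of $V$ on sectors, it improves a rough energy bound to the optimal one. The second uses the length $\eps_k$, De Giorgi--Nash--Moser estimates and exponential barriers. The third is centered at the maximum points.

Later work shortened this scheme. The shortest route known to us combines the profile theorem of Guo, Wang, Zeng and Zhou \cite[Theorem 1.2]{GWZZ} with the energy comparison that Yu, Tang and Zhang \cite[Lemma 2.3]{YTZ} carry out in bounded domains. In \cite{GWZZ} the center is a maximum point, but the length is still $\|\nabla u_k\|_2^{-1}$. One then has to exclude vanishing by De Giorgi--Nash--Moser theory, locate the centers before passing to the limit, and upgrade a weak limit to a $C^2$ limit. The energy method of Phan \cite{Ph}, developed for singular potentials, avoids the Euler--Lagrange equation, but it gives no information on maximum points.

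We choose the length so that the rescaled minimizer has \emph{maximum value exactly $Q(0)$}. The rescaled functions are then uniformly bounded and cannot vanish. Moreover, the equation at the maximum point bounds the rescaled potential and Lagrange multiplier at once, wherever that point lies. Thus $C^2$ convergence comes first, and the three steps just listed are not needed. The only information on the energy that enters here is $e(a_k)\to0$. The position and the rate then follow together from Fatou's lemma and the arithmetic--geometric mean inequality, with no preliminary bounds on the rate. Theorem \ref{thmE} needs no blow-up analysis, because it follows from an uncertainty inequality for the ring.

The individual devices are not new. Normalizing by the maximum goes back to Gidas and Spruck \cite{GSp}. Obtaining strong convergence from the mass of the limit, and identifying $\lam_0$ by matching energies, are ideas used in \cite{GS,GZZ}, and our last step is a shortened form of the comparison in \cite{GZZ,YTZ}. Deducing uniqueness of the maximum point from $C^2$ convergence follows \cite{NT,Wang,GZZ}. Lemma \ref{lemH} adapts the usual proof of Heisenberg's inequality.

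Theorems \ref{thmU} and \ref{thmM} together show that rotational symmetry is lost as $a$ increases.

\begin{cor}\label{cor}
Let $V$ be the potential \eqref{V}. There are $0<a_{**}\le a_*<a^*$ with the following properties.
\begin{description}
\item[(i)] For $a\in[0,a_{**})$, there is exactly one non-negative minimizer, and it is radial.
\item[(ii)] For $a\in[a_*,a^*)$, there are infinitely many non-negative minimizers, and none of them is radial.
\end{description}
\end{cor}

We shall use the following classical facts about $Q$. Every positive $H^1$ solution of \eqref{Q} is a translate of $Q$. The function $Q$ decays exponentially, and $Q'(r)<0$ for $r>0$ \cite{GNN,K}. By \cite{W},
\begin{equation}\label{id}
\|\nabla Q\|_2^2=\|Q\|_2^2=\tfrac12\|Q\|_4^4=a^*,
\end{equation}
and the sharp Gagliardo--Nirenberg inequality reads
\begin{equation}\label{GN}
\|u\|_4^4\le\frac2{a^*}\|\nabla u\|_2^2\|u\|_2^2,\qquad u\in H^1(\R^2).
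\end{equation}
Equality holds for $Q$, and hence for its multiples, translates and dilates. Here $\|\cdot\|_p$ is the norm of $L^p(\R^2)$.

Section 2 proves Theorem \ref{thmE}. Section 3 proves Theorem \ref{thmM} and Corollary \ref{cor}. The Appendix proves Theorem \ref{thmU}(ii).

\section{Energy bounds: Proof of Theorem \ref{thmE}}

In Sections 2 and 3, $V$ is the potential \eqref{V}. Write $\eps=(a^*-a)^{1/4}$. For $u\in\h$ with $\|u\|_2=1$, inequality \eqref{GN} gives
\begin{equation}\label{basic}
E_a(u)\ge\frac{\eps^4}{a^*}\|\nabla u\|_2^2+\|\sqrt V u\|_2^2 .
\end{equation}
Given a center $z\in\R^2$ and a length $\ell>0$, set
\begin{equation}\label{scale}
w(x):=\sqrt{a^*}\,\ell\,u(z+\ell x),\qquad \rho(x):=\frac{|z+\ell x|-A}{\ell},\qquad \lam:=\frac\eps\ell .
\end{equation}
Then $\|w\|_2^2=a^*$, and \eqref{basic} becomes
\begin{equation}\label{scaled}
\frac{a^*E_a(u)}{\eps^2}\ge\lam^2\,\frac{\|\nabla w\|_2^2}{a^*}+\lam^{-2}\inte\rho^2w^2dx,\quad\text{with equality if }w=Q.
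\end{equation}
The triangle inequality gives $|\rho(x)-\rho(0)|\le|x|$. If $\ell\to0$ and $z\to y_0$ with $|y_0|=A$, then for each $x$
\begin{equation}\label{rho}
\rho(x)-\rho(0)=\frac{2z\cdot x+\ell|x|^2}{|z+\ell x|+|z|}\to\frac{y_0\cdot x}{A}.
\end{equation}

\begin{lem}\label{lemUp}
We have $a^*e(a)\le3\lam_0^2\eps^2$ for all $a\in[0,a^*)$, and $a^*e(a)\le(2\lam_0^2+o(1))\eps^2$ as $a\nearrow a^*$.
\end{lem}

\begin{proof}
Fix $z$ with $|z|=A$, so that $\rho(0)=0$. Taking $w=Q$ and $\ell=\eps/\lam_0$ in \eqref{scaled} gives
\[
\frac{a^*e(a)}{\eps^2}\le\lam_0^2+\lam_0^{-2}\inte\rho^2Q^2dx .
\]
Since $|\rho(x)|\le|x|$, the integral is at most $2\lam_0^4$. It tends to $\lam_0^4$ by \eqref{rho} and dominated convergence.
\end{proof}

The next lemma shows that confinement near the circle costs kinetic energy.

\begin{lem}\label{lemH}
If $u\in\h$ and $\|u\|_2=1$, then
\[
1\le\Big(2\|\nabla u\|_2+\frac3A\Big)\|\sqrt Vu\|_2 .
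\]
\end{lem}

\begin{proof}
The vector field $X(x):=(|x|-A)\,x/\max\{|x|,A\}$ is Lipschitz, and $|X|\le\sqrt V$. Its divergence is $1-3(A-|x|)/A$ for $|x|<A$, and $2-A/|x|\ge1$ for $|x|>A$. Thus $\operatorname{div}X\ge1-3\sqrt V/A$. Since $u^2X\in W^{1,1}(\R^2)$, we may integrate by parts:
\[
1-\frac3A\inte\sqrt Vu^2dx\le\inte u^2\operatorname{div}X\,dx=-2\inte uX\cdot\nabla u\,dx .
\]
Now apply the Cauchy--Schwarz inequality to the first and last integrals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
The upper bound is in Lemma \ref{lemUp}. By \eqref{basic}, every normalized $u\in\h$ satisfies
\[
2\|\nabla u\|_2\|\sqrt Vu\|_2\le\frac{\sqrt{a^*}}{\eps^2}E_a(u),\qquad \|\sqrt Vu\|_2^2\le E_a(u).
\]
Inserting these bounds in Lemma \ref{lemH} and taking the infimum over $u$, we get
\[
1\le\frac{\sqrt{a^*}}{\eps^2}\,e(a)+\frac3A\sqrt{e(a)} .
\]
One of the two terms is at least $\frac12$. As $\eps^2\le\sqrt{a^*}$, the lower bound follows.
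\end{proof}

\section{Concentration and symmetry breaking}

We need two standard estimates for the Laplacian in the plane. In both, $z\in\R^2$ is arbitrary and $C$ is an absolute constant. First, if $f$ and its distributional Laplacian are bounded in $B_2(z)$, then
\begin{equation}\label{P1}
\|f\|_{C^{1,1/2}(B_1(z))}\le C\big(\|f\|_{L^\infty(B_2(z))}+\|\Delta f\|_{L^\infty(B_2(z))}\big).
\end{equation}
Indeed, $f$ is a harmonic function plus the Newtonian potential of a bounded function; see \cite[Theorem 10.2]{LL}. Second, if $f\in C^2(\R^2)$ and $-\Delta f\le g$, then
\begin{equation}\label{P2}
f(z)\le C\big(\|f\|_{L^2(B_1(z))}+\|g\|_{L^2(B_1(z))}\big).
\end{equation}
To see this, integrate Green's formula
\[
f(z)=\frac1{2\pi r}\int_{\partial B_r(z)}f\,ds+\frac1{2\pi}\int_{B_r(z)}(-\Delta f)\log\frac r{|x-z|}\,dx
\]
against $2r\,dr$ on $(0,1)$, and use the Cauchy--Schwarz inequality.

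Let $a_k$ and $u_k$ be as in Theorem \ref{thmM}. The Euler--Lagrange equation is
\begin{equation}\label{EL}
-\Delta u_k+(V-\mu_k)u_k=a_ku_k^3,\qquad \mu_k=e(a_k)-\frac{a_k}2\|u_k\|_4^4\le e(a_k).
\end{equation}
It shows that $u_k\in H^2_{\rm loc}\subset L^\infty_{\rm loc}$. Since $V$ is locally Lipschitz, \eqref{P1} applied to $u_k$ and then to its first derivatives gives $u_k\in C^2$. The strong maximum principle gives $u_k>0$. By \eqref{P2} with $g=|\mu_k|u_k+a_ku_k^3\in L^2(\R^2)$, each $u_k$ tends to zero at infinity.

Hence $u_k$ has a global maximum point $x_k$. We make the change of variables \eqref{scale} with center $x_k$ and length
\[
\ell_k:=\frac{Q(0)}{\sqrt{a^*}\,u_k(x_k)},
\]
and denote the resulting quantities by $w_k$, $\rho_k$ and $\lam_k=\eps_k/\ell_k$. By construction,
\begin{equation}\label{norm}
0<w_k\le w_k(0)=Q(0),\qquad\|w_k\|_2=\|Q\|_2,
\end{equation}
and
\begin{equation}\label{ELw}
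-\Delta w_k+W_kw_k=\frac{a_k}{a^*}w_k^3,\qquad W_k(x):=\ell_k^2\big(V(x_k+\ell_kx)-\mu_k\big).
\end{equation}
Since $\Delta w_k\le0$ at a local maximum, this equation implies that
\begin{equation}\label{atmax}
W_k(z)\le w_k(z)^2\quad\text{at every local maximum point $z$ of }w_k .
\end{equation}

\begin{lem}\label{lemC}
As $k\to\infty$, we have $\ell_k\to0$, and $w_k\to Q$ both in $C^2_{\rm loc}(\R^2)$ and in $H^1(\R^2)$.
\end{lem}

\begin{proof}
By \eqref{basic} and Lemma \ref{lemUp}, $\|\sqrt Vu_k\|_2^2\le e(a_k)\to0$. Lemma \ref{lemH} then gives $\|\nabla u_k\|_2\to\infty$. Since
\begin{equation}\label{kin}
\|\nabla u_k\|_2^2\le e(a_k)+\frac{a_k}2\|u_k\|_4^4
\end{equation}
and $\|u_k\|_4^4\le u_k(x_k)^2$, it follows that $\ell_k\to0$.

Next, \eqref{EL} and \eqref{atmax} at $z=0$ give
\[
\ell_k^2V(x_k)-\ell_k^2e(a_k)\le W_k(0)\le Q(0)^2 .
\]
Hence $\ell_k\sqrt{V(x_k)}\le C$, and along a subsequence $W_k(0)\to\kappa$ for some $\kappa\in[0,Q(0)^2]$. Because $\sqrt V$ is $1$-Lipschitz, for almost every $x$ we have
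\[
|\nabla W_k(x)|\le2\ell_k^3\sqrt{V(x_k+\ell_kx)}\le2\ell_k^2\big(C+\ell_k^2|x|\big).
\]
So $W_k\to\kappa$ in $W^{1,\infty}_{\rm loc}$.

By \eqref{norm} and \eqref{ELw}, $w_k$ and $\Delta w_k$ are therefore locally bounded, uniformly in $k$. Estimate \eqref{P1} gives the same for $\nabla w_k$, and then \eqref{ELw} gives it for $\nabla\Delta w_k$. Applying \eqref{P1} to the first derivatives, we see that $\{w_k\}$ is bounded in $C^{2,1/2}_{\rm loc}$. A further subsequence thus converges in $C^2_{\rm loc}$ to a function $w$ with
\[
-\Delta w+\kappa w=w^3,\qquad0\le w\le w(0)=Q(0),\qquad\|w\|_2\le\|Q\|_2 .
\]

The strong maximum principle gives $w>0$, and $w\in H^2(\R^2)$ because $w,\Delta w\in L^2(\R^2)$. Also $\kappa>0$. Otherwise $w$ would be a positive superharmonic function in the plane, hence constant by Liouville's theorem, and so not in $L^2$. Uniqueness for \eqref{Q} now gives $w(x)=\sqrt\kappa\,Q(\sqrt\kappa(x-\xi))$ for some $\xi\in\R^2$. The maximum of $w$ is attained at the origin and equals $Q(0)$, so $\xi=0$ and $\kappa=1$. The argument applies to every subsequence, so the whole sequence converges to $Q$ in $C^2_{\rm loc}$.

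By \eqref{norm}, no mass is lost in the limit and $\{w_k\}$ is uniformly bounded. Hence $w_k\to Q$ in $L^2$ and in $L^4$. Rescaling \eqref{kin} and using \eqref{id}, we obtain
\[
\|\nabla w_k\|_2^2\le a^*\ell_k^2e(a_k)+\tfrac12\|w_k\|_4^4\to\|\nabla Q\|_2^2 .
\]
Thus $w_k\rightharpoonup Q$ in $H^1$ with convergence of the norms, and the convergence is strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmM}]
\emph{Step 1: the maximum point is unique.} Let $z_k$ be any local maximum point of $w_k$. We show that $z_k=0$ for large $k$. By \eqref{EL}, Lemma \ref{lemC} and \eqref{id},
\[
\inf_{\R^2}W_k=-\ell_k^2\mu_k=\frac{a_k}{2(a^*)^2}\|w_k\|_4^4-\ell_k^2e(a_k)\to1 .
\]
For large $k$ we therefore have $w_k(z_k)\ge\frac12$ by \eqref{atmax}, and $-\Delta w_k\le Q(0)^2w_k$ by \eqref{ELw}. By \eqref{P2}, the norms $\|w_k\|_{L^2(B_1(z_k))}$ stay away from zero. Since $w_k\to Q$ in $L^2$, the sequence $\{z_k\}$ is bounded. Its limit points are critical points of $Q$, so $z_k\to0$.

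By \eqref{id} we have $Q(0)^2\ge2$. Since $Q$ is radial, \eqref{Q} shows that its Hessian at the origin is $\frac12Q(0)(1-Q(0)^2)I$, which is negative definite. By $C^2_{\rm loc}$ convergence, $w_k$ is strictly concave on a fixed ball about the origin for all large $k$. Both $0$ and $z_k$ are critical points of $w_k$ in this ball, so $z_k=0$.

\emph{Step 2: position and rate.} Put
\[
K_k:=\frac{\|\nabla w_k\|_2^2}{a^*},\qquad P_k:=\inte\rho_k^2w_k^2dx,\qquad c_k:=\rho_k(0)=\frac{|x_k|-A}{\ell_k}.
\]
Then $K_k\to1$ by Lemma \ref{lemC}. By \eqref{scaled} and Lemma \ref{lemUp},
\begin{equation}\label{chain}
2\sqrt{K_kP_k}\le K_k\lam_k^2+P_k\lam_k^{-2}\le\frac{a^*e(a_k)}{\eps_k^2}\le2\lam_0^2+o(1).
\end{equation}
In particular, $\limsup P_k\le\lam_0^4$.

If $|c_k|\to\infty$ along a subsequence, then $|\rho_k(x)|\ge|c_k|-|x|$ gives $\rho_k^2w_k^2\to\infty$ pointwise, which is impossible by Fatou's lemma. So $\{c_k\}$ is bounded, and $|x_k|\to A$. Every subsequence thus has a further subsequence along which $c_k\to c$ and $x_k\to y_0$, with $|y_0|=A$. Along it, \eqref{rho}, Fatou's lemma and the evenness of $Q$ give
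\[
\liminf_{k\to\infty}P_k\ge\inte\Big(c+\frac{y_0\cdot x}A\Big)^2Q^2dx=a^*c^2+\lam_0^4 .
\]
It follows that $c_k\to0$ and $P_k\to\lam_0^4$ along the whole sequence.

Every term of \eqref{chain} now tends to $2\lam_0^2$, which proves the second limit in \eqref{loc}. Moreover, $\{\lam_k\}$ stays in a compact subset of $(0,\infty)$, and each of its limit points solves $\lam^2+\lam_0^4\lam^{-2}=2\lam_0^2$. Hence $\lam_k\to\lam_0$. We conclude that $(|x_k|-A)/\eps_k=c_k/\lam_k\to0$. Finally, Lemma \ref{lemC} and the continuity of dilations in $H^1$ give
\[
\eps_ku_k(x_k+\eps_kx)=\frac{\lam_kw_k(\lam_kx)}{\|Q\|_2}\to\frac{\lam_0Q(\lam_0x)}{\|Q\|_2}\quad\text{in }H^1(\R^2),
\]
which is \eqref{prof}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Non-negative minimizers exist by Theorem \ref{thmU}(i), and rotations about the origin map minimizers to minimizers. A unique non-negative minimizer is therefore radial, so (i) holds with $a_{**}$ equal to the threshold in Theorem \ref{thmU}(ii).

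There is $a_*\in[a_{**},a^*)$ such that, for $a\in[a_*,a^*)$, every non-negative minimizer has a unique maximum point and this point is not the origin. Otherwise a sequence of exceptions would contradict Theorem \ref{thmM}. The rotations of such a minimizer have distinct maximum points, which proves (ii).
\end{proof}

\section{Appendix: Proof of Theorem \ref{thmU}(ii)}

Let $V$ be as in Theorem \ref{thmU}, and write $q(h):=\inte(|\nabla h|^2+Vh^2)dx$. The operator $-\Delta+V$ has discrete spectrum, and its lowest eigenvalue $\sigma_1>0$ is simple \cite[Theorems XIII.47 and XIII.67]{RS}. Let $\phi$ be a normalized eigenfunction for $\sigma_1$. If $\|h\|_2=1$, then $q(h)\ge\sigma_2-(\sigma_2-\sigma_1)(\inte h\phi\,dx)^2$. Together with Bessel's inequality, this gives Ky Fan's inequality
\begin{equation}\label{Fan}
\frac{q(f)}{\|f\|_2^2}+\frac{q(g)}{\|g\|_2^2}\ge\sigma_1+\sigma_2\quad\text{for nonzero $f,g\in\h$ with }\inte fg\,dx=0 .
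\end{equation}

\begin{proof}[Proof of Theorem \ref{thmU}(ii)]
Put $b:=a/a^*$. The hypothesis implies $b<\frac18$. Suppose that $u\ne v$ are non-negative minimizers, and set $f:=(u-v)/2$ and $g:=(u+v)/2$. Then
\[
\inte fg\,dx=0,\qquad|f|\le g,\qquad\|f\|_2^2+\|g\|_2^2=1,\qquad\|g\|_2^2\ge\tfrac12 .
\]

We first estimate $q(g)$. By \eqref{GN}, $(1-b)q(u)\le e(a)\le\sigma_1$, and likewise for $v$. The parallelogram law gives
\begin{equation}\label{sum}
q(f)+q(g)\le\frac{\sigma_1}{1-b}.
\end{equation}
Subtracting $q(f)\ge\sigma_1(1-\|g\|_2^2)$ and using $\|g\|_2^2\ge\frac12$, we obtain
\begin{equation}\label{Rg}
\frac{q(g)}{\|g\|_2^2}\le\sigma_1\Big(1+\frac{2b}{1-b}\Big).
\end{equation}

We next estimate $q(f)$. Since $\|g\|_2\le1$, we have $E_a(g)\ge\|g\|_2^2E_a(g/\|g\|_2)\ge e(a)\|g\|_2^2$. On the other hand,
\[
e(a)=\frac{E_a(u)+E_a(v)}2=E_a(g)+q(f)-\frac a2\inte(6f^2g^2+f^4)dx .
\]
Inequality \eqref{GN} also gives $\|h\|_4^4\le2q(h)^2/(a^*\sigma_1)$ for $h\in\h$. Using $|f|\le g$ and \eqref{sum}, we deduce that
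\[
q(f)\le e(a)\|f\|_2^2+\frac{7a}2\|f\|_4^2\|g\|_4^2\le\sigma_1\|f\|_2^2+\frac{7b}{1-b}\,q(f).
\]
Therefore
\begin{equation}\label{Rf}
\frac{q(f)}{\|f\|_2^2}\le\sigma_1\Big(1+\frac{7b}{1-8b}\Big).
\end{equation}

Inserting \eqref{Rg} and \eqref{Rf} in \eqref{Fan} gives $\sigma_2-\sigma_1\le9b\sigma_1/(1-8b)$. This means that $b\ge(\sigma_2-\sigma_1)/(\sigma_1+8\sigma_2)$, contrary to the hypothesis.
\end{proof}

\end{document}
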